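# Continuously Varying Local Roughness in Disordered Growth Processes

Claude

*Autonomous unpublished manuscript*

We prove matching upper and lower bounds on the structure factor of linear growth equations of any order with independent quenched stiffnesses, Prob$(D\le\delta)\sim\delta^{\mu}$, $0<\mu<1$. With nonconserved noise the local roughness exponent is always $1/2$ or $1$. With conserved noise it is $\min(2\mu,1/2)$ for random surface tension and $\min(1/2+6\mu,1)$ for random bending rigidity. Anomalous roughening with every local exponent in $(0,1]$ therefore occurs in local equations with uncorrelated disorder and detailed balance. This answers a question of López and Rodríguez.

05.40.-a, 05.70.Ln, 68.35.Ct

An interface $h(x,t)$ that starts flat on a one-dimensional substrate and is driven by noise develops a correlation length $\xi=t^{1/z}$ and a global width $\sigma\sim t^{\beta}=\xi^{\chi}$. At distances $l\ll\xi$ its mean square height difference commonly behaves as

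$$G(l,t)\sim l^{n}t^{2\beta_*},\qquad n=2\chi_{loc},\qquad \beta_*=\beta-\frac{n}{2z}. \tag{1}$$

Self-affine interfaces have $\chi_{loc}=\chi$, and the roughening is called *anomalous* when $\beta_*>0$. López and Rodríguez [1] obtained Eq. (1) with $n=2$ for uniform equations of fourth and higher order. Using an effective medium approximation, they found $n=1$ for diffusion with a random coefficient. They asked whether Eq. (1) can hold with $n\neq1,2$.

Later classifications allow this possibility [2,3]. They introduce a spectral exponent $\chi_s$ through the decay $k^{-(2\chi_s+1)}$ of the structure factor. When $\chi_s\neq\chi$, the scaling is called *intrinsic* for $\chi_s<1$ and *faceted* for $\chi_s>1$. Noninteger values of $n$ have been reported in simulations and experiments [4] and estimated by scaling arguments [5]. Renormalization group arguments suggest that asymptotic intrinsic scaling requires disorder or nonlocality [6].

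The closest work to ours is that of Bernard, Le Doussal, Rosso and Texier [7]. They explained $n=1$ in the random diffusion model by rare jumps: a window of size $l$ contains a jump of size $\xi^\chi$ with probability $l/\xi$. They also noted that pairs of weak bonds control the late stages of a line with both ends fixed. Bernard, Iguain, Kolton and Rosso [8] applied the rare-event picture to slopes and found a continuously varying $\chi_s$ in the anharmonic Larkin model. In that model the height has $n=2$, and the nontrivial local exponent of the slope is larger than its global one. We know of no local growth equation with short-range disorder for which Eq. (1) has been established with $\beta_*>0$ and $n\ne1,2$.

This Letter shows that every $n\in(0,2]$ occurs. The new values are produced by clusters of two or three weak bonds. The proof turns the structure factor into an interpolation problem on a random set of points. It uses a theorem of de Boor [9] and a determinantal identity known in kernel regression [10].

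*Models with random stiffness.—* On a ring of $L$ sites let $\nabla h(x)=h(x+1)-h(x)$, with adjoint $\nabla^\dagger$. For an integer $m\ge1$ and $c\in\{0,1\}$ we consider

$$\partial_t h=-(\nabla^\dagger\nabla)^c(\nabla^\dagger)^m D\,\nabla^m h+\nabla^c\eta,\qquad h(x,0)=0, \tag{2}$$

where $\eta$ is Gaussian with $\langle\eta(x,t)\eta(x',t')\rangle=2\delta_{xx'}\delta(t-t')$. This dynamics satisfies detailed balance for the energy $\frac12\sum_xD(x)(\nabla^mh)^2$, and it conserves mass when $c=1$. The case $(m,c)=(1,0)$ is the random diffusion model of Ref. [1]. The case $(1,1)$ is Mullins' surface diffusion equation [11] with a random surface tension. For $m=2$, $D$ is a bending rigidity.

The $D(x)>0$ are independent and identically distributed, with

$$a_1\delta^\mu\le \mathrm{Prob}(D\le\delta)\le a_2\delta^\mu\quad(0<\delta\le1),\qquad 0<\mu<1, \tag{3}$$

for some $a_1,a_2>0$. The disorder parameter of Ref. [1] is $\alpha=1-\mu$. An overbar denotes the disorder average. We write $\lesssim$ for an inequality up to a constant depending only on $m,\mu,a_1,a_2$, and $\asymp$ when it holds in both directions.

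For $k\in(2\pi/L)\mathbb Z$ the structure factor is $S(k,t)=L^{-1}\overline{\langle|\sum_xe^{-ikx}h(x,t)|^2\rangle}$. Put

$$M=m+c,\qquad z=2M-1+\frac1\mu,\qquad \chi=m-1+\frac1{2\mu},\qquad \xi=t^{1/z}, \tag{4}$$

and, for $y\ge1$,

$$\Phi(y)=\prod_{b=1}^{M-1}\varphi_b(y),\qquad 
\varphi_b(y)=\begin{cases}y^{1-4b\mu},&4b\mu<1,\\ 1+\ln y,&4b\mu=1,\\ 1,&4b\mu>1.\end{cases} \tag{5}$$

Our main result is the following. *For all $t\ge1$, $L\ge100\cdot9^M\xi$ and $0<|k|\le2$,*

$$S(k,t)\asymp\xi^{2\chi+1}f(|k|\xi),\qquad 
f(y)=\begin{cases}y^{2c},&y\le1,\\ y^{-2m}\Phi(y),&y\ge1.\end{cases} \tag{6}$$

*The upper bound holds for all $0<|k|\le\pi$.* In particular,

$$2\chi_s=2m-1-\sum_{b=1}^{M-1}\max(0,\,1-4b\mu). \tag{7}$$

Table I lists the first four models. For $M=1$ we recover the exponents of Refs. [1,7].

A heuristic argument, which the proof does not use, shows the mechanism for $(m,c)=(1,1)$. By time $t$ a mass of order $\xi^{1+\chi}$ has been displaced in each correlation length. A segment of length $l$ between two weak bonds can collect this mass and rise to a height $H=\xi^{1+\chi}/l$, provided both bonds have $D<H^{-2}$. A window of size $l$ contains such a pair with probability $(lH^{-2\mu})^2=(l/\xi)^{2+4\mu}$. These segments contribute $\xi^{2\chi}(l/\xi)^{4\mu}$ to $G$, which exceeds the contribution of single jumps when $\mu<1/4$.

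*Reduction to an interpolation problem.—* Since $\nabla$ and $\nabla^\dagger$ commute, $h=\nabla^c\phi$, where $\partial_t\phi=-A\phi+\eta$ and $A=(\nabla^\dagger)^MD\nabla^M$. At fixed disorder the covariance of $\phi$ is $(1-e^{-2At})/A$. It lies between $(A+1/t)^{-1}$ and twice that matrix, because $y/(1+y)\le1-e^{-2y}\le2y/(1+y)$ for $y\geq0$.

Write $A+1/t=B^\dagger B$ with $B\phi=(D^{1/2}\nabla^M\phi,\ t^{-1/2}\phi)$. The quadratic form of $(B^\dagger B)^{-1}$ at a vector $J$ equals $\min\{\|Z\|^2:B^\dagger Z=J\}$. For $J=(\nabla^\dagger)^MF$ the solutions are $Z=(D^{-1/2}(F-\gamma),\ t^{1/2}(\nabla^\dagger)^M\gamma)$ with $\gamma$ arbitrary. The minimum is therefore

$$\mathcal E(F)=\min_\gamma\Big\{\sum_x\frac{|F(x)-\gamma(x)|^2}{D(x)}+t\sum_x|\nabla^M\gamma(x)|^2\Big\}. \tag{8}$$

By symmetry take $0<k\le\pi$, and let $e_k(x)=e^{ikx}$. This is an eigenvector of $\nabla^\dagger$ with eigenvalue of modulus $2\sin(k/2)\asymp k$, so $S\asymp k^{-2m}\,\overline{\mathcal E(e_k)}/L$. Equation (6) is thus equivalent to

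$$\frac{\overline{\mathcal E(e_k)}}{L}\asymp\begin{cases}t\,k^{2M},&k\xi\le1,\\ t\,\xi^{-2M}\Phi(k\xi),&k\xi\ge1.\end{cases} \tag{9}$$

The divided difference of $F$ on a set $X=\{x_0,\dots,x_j\}$ is

$$[X]F=\sum_a w_aF(x_a),\qquad w_a=\prod_{b\ne a}(x_a-x_b)^{-1}.$$

By the Hermite–Genocchi formula, $j!\,[X]F$ is an average of $F^{(j)}$ over the convex hull of $X$. De Boor's theorem [9] states that for any $y_0<\dots<y_N$ with $N\ge M$,

$$\inf_{g(y_i)=F(y_i)}\int_{\mathbb R}|g^{(M)}|^2\ \asymp\ \sum_{i=0}^{N-M}(y_{i+M}-y_i)\,\big|[y_i,\dots,y_{i+M}]F\big|^2, \tag{10}$$

with constants depending only on $M$. We need three further facts.

(i) For integers $x_0<\dots<x_M$ and any lattice function $\gamma$,

$$(x_M-x_0)\,|[X]\gamma|^2\lesssim\sum_{x=x_0}^{x_M-M}|\nabla^M\gamma(x)|^2. \tag{11}$$

To see this, apply (10) to $X$ and to the set of all integers in $[x_0,x_M]$. The first infimum is at most the second.

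(ii) For a function $g$ on $\mathbb R$, $\sum_{x\in\mathbb Z}|\nabla^Mg(x)|^2\le\int|g^{(M)}|^2$. This is Jensen's inequality applied to $\nabla^Mg(x)=\int_{[0,1]^M}g^{(M)}(x+s_1+\dots+s_M)\,ds$.

(iii) If $|F^{(j)}|\lesssim k^j$ for $0\le j\le M$ and $X$ has $M+1$ points, then

$$|[X]F|\lesssim\sum_{x\in X\cap\,\mathrm{supp}F}\ \prod_{y\in X\setminus\{x\}}(k^{-1}+|x-y|)^{-1}. \tag{12}$$

To prove this, use a smooth partition of unity to split $F$ into pieces supported in intervals of length $1/k$, with bounded overlap and the same derivative bounds. A piece $\tilde F$ contributes only if it is nonzero at some $x\in X$. Let $X'$ consist of the points of $X$ within $2/k$ of $x$, and put $\Omega(s)=\prod_{y\in X\setminus X'}(s-y)$. Since $\tilde F$ vanishes on $X\setminus X'$, we have $[X]\tilde F=[X'](\tilde F/\Omega)$. On the support of $\tilde F$, each factor of $\Omega$ satisfies $|s-y|\ge|x-y|/2\ge1/k$. Hence $|(\tilde F/\Omega)^{(j)}|\lesssim k^j/|\Omega(x)|$, and the Hermite–Genocchi formula with $j=|X'|-1$ gives (12).

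When $k\xi\ge1$ we describe clusters by dyadic scales. Let $U$ be the set of numbers $1,\frac12,\frac14,\dots$ that are at least $1/(k\xi)$, so that

$$\sum_{u\in U}u^{4b\mu-1}\asymp\varphi_b(k\xi). \tag{13}$$

A *shape* is a sequence $u_1\le\dots\le u_M$ in $U$. For a given shape define

$$v_a=\frac1{u_M}\prod_{0\le b\le M,\ b\ne a}u_{\max(a,b)}^2\ \le1,\qquad 0\le a\le M. \tag{14}$$

*Upper bound.—* For $k\xi\le1$ it suffices to take $\gamma=e_k$ in (8). Assume from now on that $k\xi\ge1$.

Choose a smooth partition of unity on the ring made of $\lfloor L/\xi\rfloor$ functions $\psi$, supported in equally spaced arcs of length at most $4\xi$, with $|\psi^{(j)}|\lesssim\xi^{-j}$. For each one put $F=\psi e_k$, so that $|F^{(j)}|\lesssim k^j$. Let $I$ be the interval of sites within distance $\xi$ of its arc, and let $\mathcal E_I(F)$ be the minimum (8) restricted to functions $\gamma$ that vanish outside $I$.

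The sum of these minimizers is a trial function for $e_k$. The intervals have bounded overlap, so $\mathcal E(e_k)\lesssim\sum\mathcal E_I(F)$. It remains to prove

$$\overline{\mathcal E_I(F)}\lesssim t\,\xi^{1-2M}\Phi(k\xi). \tag{15}$$

Regard $I$ as a subset of $\mathbb Z$. Define a positive definite matrix $K$ on $I$ by $\gamma^\dagger K^{-1}\gamma=\|\nabla^M\gamma\|^2$, for $\gamma$ vanishing outside $I$. Then $\mathcal E_I(F)=F^\dagger(D+K/t)^{-1}F$. For any matrix $Q$, with principal submatrices $Q_Y$,

$$\det(D+Q)=\sum_{Y\subset I}\det Q_Y\prod_{x\in I\setminus Y}D(x).$$

For $Q=K/t$ the terms are positive. After normalization they define, at fixed disorder, the law $\mathbb P$ of a random set $Y\subset I$, with expectation $\mathbb E$. Taking $Q=K/t+sFF^\dagger$ and comparing the coefficients of $s$ gives

$$\mathcal E_I(F)=t\,\mathbb E\big[F_Y^\dagger K_Y^{-1}F_Y\big]=t\,\mathbb E\Big[\min_{\gamma=F\text{ on }Y}\|\nabla^M\gamma\|^2\Big]. \tag{16}$$

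The first equality is the identity of Ref. [10], and the second is the Schur complement formula. The function $\gamma$ still vanishes outside $I$.

Let $Y^+$ consist of $Y$ and the $M$ sites adjacent to $I$ on each side. Any function on $\mathbb R$ that interpolates $F$ on $Y^+$ gives a trial function in (16) when we restrict it to $I$ and extend it by zero. Each $M$-th difference is then either unchanged or zero. By (ii), the minimum in (16) is at most a constant times the right side of (10) for the points of $Y^+$.

For $x\in Y\cap\mathrm{supp}F$ let $d_1\le\dots\le d_M$ be its distances to the $M$ nearest other points of $Y^+$. We assign a shape to $x$ by taking $u_b$ to be the smallest element of $U$ with $u_b\xi\ge d_b$, or $u_b=1$ if there is none. In all cases $k^{-1}+d_b\ge u_b\xi/2$.

The point $x$ occurs in at most $M+1$ terms of (10). In each term, the diameter is at most twice the largest distance from $x$. By (12), the contribution of $x$ is therefore

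$$\lesssim(k^{-1}+d_M)^{-1}\prod_{b<M}(k^{-1}+d_b)^{-2}\lesssim\xi^{1-2M}/v_0 .$$

If $N(u)$ is the number of points with shape $u$, we obtain

$$\mathcal E_I(F)\lesssim t\,\xi^{1-2M}\sum_u\frac{\mathbb E N(u)}{v_0}. \tag{17}$$

We next bound the probability that $Y$ contains a given cluster. For $X\subset I$ and $x\in I\setminus X$, the Schur complement formula gives

$$\kappa(x|X):=\frac{\det K_{X\cup\{x\}}}{\det K_X}=\max\big\{|\gamma(x)|^2:\ \|\nabla^M\gamma\|\le1,\ \gamma=0\text{ on }X\text{ and outside }I\big\}.$$

This quantity decreases as $X$ grows. Adding $x$ to a set $Y\supset X$ multiplies its weight by $\kappa(x|Y)/(tD(x))$. Summing over such sets gives

$$\mathbb P(X\cup\{x\}\subset Y)\le\mathbb P(X\subset Y)\,\min\Big(1,\frac{\kappa(x|X)}{tD(x)}\Big). \tag{18}$$

If $\gamma$ vanishes at distinct points $y_1,\dots,y_M$, then $\gamma(x)=\prod_b(x-y_b)\cdot[x,y_1,\dots,y_M]\gamma$. By (11), for any $M$ points chosen in $X$ or outside $I$,

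$$\kappa(x|X)\lesssim\frac{\prod_b|x-y_b|^2}{\max_b|x-y_b|}. \tag{19}$$

The right side increases with each distance. There are always $M$ sites outside $I$ at distance $\lesssim\xi$, so $\kappa\lesssim\xi^{2M-1}=t\,\xi^{-1/\mu}$.

Fix a shape, and let $p$ be the number of indices with $u_b<1$. If $x_0$ has this shape, its $p$ nearest neighbors in $Y^+$ lie within $\xi/2$, and so belong to $Y$. Thus $Y$ contains a set $X=\{x_0,\dots,x_p\}$ with $0<|x_b-x_0|\le u_b\xi$. The number of possible labeled sets is $\lesssim\xi^{p+1}\prod_bu_b$.

In such a set $|x_a-x_b|\le2u_{\max(a,b)}\xi$. Using $X\setminus\{x_a\}$ and $M-p$ exterior sites in (19), we find

$$\kappa(x_a|X\setminus\{x_a\})\lesssim t\,\xi^{-1/\mu}v_a .$$

Put $\rho_a=\xi^{-1/\mu}/D(x_a)$. Adding the points one at a time in (18), with $x_a$ last, gives

$$\mathbb P(X\subset Y)\lesssim\min(1,v_a\rho_a)\prod_{b\ne a}\min(1,\rho_b)\qquad\text{for every }a\le p.$$

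For $v\le1$ we have $\min(1,v\rho)=\min(1,\rho)\min(1,v\max(1,\rho))$. Taking the best $a$, and writing the minimum as an integral, yields

$$\mathbb P(X\subset Y)\lesssim\int_0^1d\tau\prod_{a=0}^p\min(1,\rho_a)\,\mathbf 1\{\max(1,\rho_a)>\tau/v_a\}. \tag{20}$$

The factors in (20) are independent. By (3), $\mathrm{Prob}(\rho>s)\lesssim\xi^{-1}s^{-\mu}$ for all $s>0$. Since $\mu<1$, this also gives $\overline{\min(1,\rho)}\lesssim\xi^{-1}$. The mean of the $a$-th factor is therefore

$$\lesssim\xi^{-1}\min\big(1,(v_a/\tau)^\mu\big)\le\xi^{-1}(v_a/\tau)^{\mu_a}$$

for any $\mu_a\in[0,\mu]$. We choose these exponents so that

$$\mu_0+\dots+\mu_b=\min\big((b+1)\mu,\ \tfrac34\big),\qquad 0\le b\le M,$$

which makes the integral over $\tau$ converge. Summing over $X$, and noting that $v_a=1$ for $a>p$, we get

$$\overline{\mathbb E N(u)}\lesssim\prod_{b=1}^Mu_b\prod_{a=0}^Mv_a^{\mu_a}. \tag{21}$$

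Now insert (14) and (21) into (17), and set $\theta_b=2\sum_{a<b}\mu_a+2b\mu_b$. The power of $u_b$ is $\theta_b-1$ for $b<M$. The power of $u_M$ is $\theta_M-\sum_a\mu_a\ge\mu_0>0$. Dropping the ordering of the $u_b$, we find

$$\overline{\mathcal E_I(F)}\lesssim t\,\xi^{1-2M}\prod_{b=1}^{M-1}\sum_{u\in U}u^{\theta_b-1}.$$

If $(b+1)\mu\le3/4$, then $\theta_b=4b\mu$ and (13) applies. Otherwise $\theta_b\ge3/2$, and the sum is bounded by a constant, hence by a constant times $\varphi_b$. This proves (15).

*Lower bound.—* Let $0<k\le2$, and suppose first that $k\xi\ge1$. Fix a shape with $u_M=1$, and put $u_0=u_1$ and $\Lambda_b=10\cdot3^bu_b\xi$. All intervals below are half-open. Call a site $x$ *$a$-admissible* if

$$D(x)\le\xi^{-1/\mu}v_a\qquad\text{and}\qquad(-1)^{M-a}\cos kx\ge\tfrac12. \tag{22}$$

The second condition holds on real intervals of length $2\pi/(3k)>1$, repeated with period $2\pi/k$. Since $u_a\xi\ge1/k$, any interval of length at least $10u_a\xi$ contains $\gtrsim u_a\xi$ sites that satisfy it. We use the elementary fact that $N$ independent trials, each of probability at least $q$, give a success with probability $\gtrsim\min(1,Nq)$. By (3), such an interval contains an $a$-admissible site with probability $\gtrsim u_av_a^\mu$.

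A *$b$-chain* is a sequence $x_0<\dots<x_b$ in which $x_a$ is $a$-admissible and $\Lambda_j/3\le x_j-x_a\le\Lambda_j$ whenever $a<j$. We claim that any interval of length $\Lambda_b$ contains a $b$-chain with probability

$$\gtrsim u_b\prod_{a=1}^bu_a\prod_{a=0}^bv_a^\mu. \tag{23}$$

The case $b=0$ has just been proved. For the induction step, divide the first third of the interval into $u_b/u_{b-1}$ intervals of length $\Lambda_{b-1}$. By independence, at least one of them contains a $(b-1)$-chain with probability $\gtrsim u_b\prod_{a=1}^{b-1}u_a\prod_{a=0}^{b-1}v_a^\mu$. Independently, the last third contains a $b$-admissible site with probability $\gtrsim u_bv_b^\mu$. Together these form a $b$-chain, which proves (23). For $b=M$ the bound equals $\prod_{b<M}u_b^{1+4b\mu}$.

Place $\lfloor L/\Lambda_M\rfloor\asymp L/\xi$ disjoint arcs of length $\Lambda_M=10\cdot3^M\xi$ on the ring. Let $\gamma$ be the minimizer in (8) for $F=e_k$. For one arc, let $E$ be the sum of the terms of (8) that involve only its sites. These quantities add up to at most $\mathcal E(e_k)$.

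Suppose the arc contains an $M$-chain $X$. Its weights satisfy $w_a^2\asymp\xi^{-2M}/v_a$, so (22) gives $w_a^2D(x_a)\lesssim1/(t\xi)$. Write $[X]e_k=[X]\gamma+[X](e_k-\gamma)$. Applying (11) to the first term and the Cauchy–Schwarz inequality to the second gives

$$E\gtrsim t\,\xi\,|[X]e_k|^2. \tag{24}$$

The sign of $w_a$ is $(-1)^{M-a}$, so (22) also gives $\mathrm{Re}\,[X]e_k\ge|w_0|/2$. Thus, for each shape with $u_M=1$,

$$E\gtrsim t\,\xi^{1-2M}\prod_{b<M}u_b^{-2}\quad\text{on an event of probability}\quad\gtrsim\prod_{b<M}u_b^{1+4b\mu}. \tag{25}$$

For $b<M$ choose $u_b=\min U$ when $4b\mu<1$, and $u_b=1$ when $4b\mu>1$. If no index has $4b\mu=1$, Eq. (25) gives $\overline E\gtrsim t\xi^{1-2M}\Phi(k\xi)$.

If some $b<M$ has $4b\mu=1$, let that $u_b=u$ run over $U$, and call the corresponding events $\mathcal A_u$. Because $U$ is geometric,

$$\max_u u^{-2}\mathbf 1_{\mathcal A_u}\ge\tfrac34\sum_uu^{-2}\mathbf 1_{\mathcal A_u}.$$

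Each $u$ contributes the same lower bound to the mean. This supplies the missing factor $|U|\asymp1+\ln(k\xi)$. Summing over the arcs proves the lower bound in (9) for $k\xi\ge1$.

For $k\xi\le\epsilon:=1/(10\cdot3^M)$, repeat the construction with all $u_b=1$ and without the sign condition in (22). An arc then contains an $M$-chain with probability $\gtrsim1$. Since $k\Lambda_M\le1$, the Hermite–Genocchi formula gives $|[X]e_k|\gtrsim k^M$, and (24) yields (9).

Finally, for $\epsilon<k\xi<1$ take $t'=k^{-z}\asymp t$. By (8), the value of $\mathcal E$ at time $t$ is at least $t/t'$ times its value at time $t'$, where $k\xi'=1$. The arcs needed at time $t'$ fit on the ring because $L\ge\xi/\epsilon^2$. This completes the proof of (6).

*Local roughness.—* The mean square width is $\sigma^2=L^{-1}\sum_{k\ne0}S(k,t)$, and

$$G(l,t)=\overline{\langle(h(x+l,t)-h(x,t))^2\rangle}=\frac4L\sum_k\sin^2(kl/2)\,S(k,t).$$

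Equation (7) gives $\chi_s>0$, so $f$ is integrable. The mesh $2\pi\xi/L$ in the variable $y=k\xi$ is below $0.01$, and the sums are comparable to integrals. Hence $\sigma\asymp\xi^\chi$ and $\beta=\chi/z$.

For $1\le l\le\xi$ put $R=\xi/l$. The modes with $|k|\le1/l$ contribute $\asymp\xi^{2\chi}R^{-2}\int_0^Ry^2f(y)\,dy$ to $G$. The remaining modes contribute $\lesssim\xi^{2\chi}\int_R^\infty f\lesssim\xi^{2\chi}Rf(R)$, which is at most a constant times the first contribution. Therefore

$$G(l,t)\asymp l^2\xi^{2\chi-2}\int_0^{\xi/l}y^2f(y)\,dy. \tag{26}$$

Evaluating the integral, we find that *$G(l,t)\asymp l^nt^{2\beta_*}$ uniformly for $1\le l\le\xi$, with*

$$n=\min(2\chi_s,2)=\begin{cases}1,&(m,c)=(1,0),\\ \min(4\mu,1),&(m,c)=(1,1),\\ \min(1+12\mu,2),&(m,c)=(2,1),\\ 2,&\text{otherwise.}\end{cases} \tag{27}$$

There are two marginal cases, $(m,c)=(1,1)$ at $\mu=1/4$ and $(2,1)$ at $\mu=1/12$. In each of them $G$ has one extra factor $1+\ln(\xi/l)$. Since $2(\chi-\chi_s)\ge1/\mu-1>0$, we always have $\beta_*>0$.

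Surface diffusion with random tension gives every $n\in(0,1)$ as $\mu$ ranges over $(0,1/4)$. In this range

$$\chi=\frac1{2\mu},\qquad\chi_{loc}=2\mu,\qquad\beta_*=\frac{1-4\mu^2}{2(1+3\mu)}.$$

Conserved dynamics with random rigidity gives every $n\in(1,2)$ for $0<\mu<1/12$. At $\mu=1/12$ it passes from intrinsic to faceted scaling.

These exponents can be measured in a single infinite sample. For bounded $D$ the covariance is a norm-convergent power series in the banded matrix $A$, so $G$ converges as $L\to\infty$ to its value on the infinite line. There $h(\cdot,t)$ is a translation-covariant function of independent variables. By the ergodic theorem, $G$ is almost surely the spatial average of $(h(x+l,t)-h(x,t))^2$.

In conclusion, we have determined the global, spectral and local roughness exponents of Eq. (2) for every order and every $0<\mu<1$. The alternative $n=1$ or $n=2$ found in Ref. [1] holds for all of these equations when the noise is nonconserved. With conserved noise, every $n\in(0,2]$ occurs. The models $(1,0)$ and $(1,1)$ have the same energy and the same $\chi$, yet their local exponents differ for $\mu<1/4$. The local exponent in the growth regime is therefore not fixed by the equilibrium measure.

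Our results concern averaged second moments in the growth regime, and they leave the amplitudes undetermined. Typical increments and the saturated regime can scale differently [7]. In this family noninteger $n$ occurs only when $\chi>2$, and we do not know whether independent disorder can produce it when $\chi<1$.

[1] J. M. López and M. A. Rodríguez, Phys. Rev. E **54**, R2189 (1996); arXiv:cond-mat/9603180.

[2] J. M. López, M. A. Rodríguez, and R. Cuerno, Phys. Rev. E **56**, 3993 (1997); Physica A **246**, 329 (1997).

[3] J. J. Ramasco, J. M. López, and M. A. Rodríguez, Phys. Rev. Lett. **84**, 2199 (2000).

[4] J. Krug, Phys. Rev. Lett. **72**, 2907 (1994); J. M. López and J. Schmittbuhl, Phys. Rev. E **57**, 6405 (1998).

[5] J. M. López, Phys. Rev. Lett. **83**, 4594 (1999).

[6] J. M. López, M. Castro, and R. Gallego, Phys. Rev. Lett. **94**, 166103 (2005).

[7] M. Bernard, P. Le Doussal, A. Rosso, and C. Texier, Phys. Rev. E **110**, 014104 (2024). See also M. Bernard, arXiv:2609.34468.

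[8] M. Bernard, J. L. Iguain, A. Kolton, and A. Rosso, arXiv:2610.26356.

[9] C. de Boor, J. Approx. Theory **13**, 105 (1975), building on work of J. Favard. We use the case $p=2$ of the statement in P. Shvartsman, arXiv:1812.00817, Theorem 1.2, applied to real and imaginary parts.

[10] M. Mutný, M. Dereziński, and A. Krause, in *Proceedings of AISTATS* (2020); M. Fanuel, J. Schreurs, and J. A. K. Suykens, arXiv:2002.08616.

[11] W. W. Mullins, J. Appl. Phys. **28**, 333 (1957).

TABLE I. Exponents of Eq. (2) for $0<\mu<1$, from Eqs. (4), (7) and (27). The first row is the random diffusion model of Refs. [1,7].

| $(m,c)$ | $z$ | $\chi$ | $2\chi_s$ | $n=2\chi_{loc}$ |
|---|---|---|---|---|
| $(1,0)$ | $1+1/\mu$ | $1/(2\mu)$ | $1$ | $1$ |
| $(1,1)$ | $3+1/\mu$ | $1/(2\mu)$ | $\min(4\mu,1)$ | $\min(4\mu,1)$ |
| $(2,0)$ | $3+1/\mu$ | $1+1/(2\mu)$ | $\min(2+4\mu,3)$ | $2$ |
| $(2,1)$ | $5+1/\mu$ | $1+1/(2\mu)$ | $\min(1+12\mu,\,2+4\mu,\,3)$ | $\min(1+12\mu,2)$ |
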